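\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Hi}{H^\infty}
\newcommand{\Rop}{\mathcal R}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}

\title[The cluster value theorem for Hilbert spaces and $\ell_p$]{The cluster value theorem for bounded holomorphic functions on the balls of Hilbert spaces and $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

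\begin{document}
\begin{abstract}
We prove the cluster value theorem for the algebra $H^\infty$ of all bounded holomorphic functions on the unit ball of a complex Hilbert space or of $\ell_p$, $1<p<\infty$. That is, the values of a function on the fiber of the spectrum over any point of the closed ball are exactly its weak cluster values at that point. This settles the Hilbert space case of the problem formulated in 2012 by Aron, Carando, Gamelin, Lassalle and Maestre, who solved it for uniformly continuous functions. We obtain a stronger localization property of the spectrum and show that it passes to $\ell_p$-sums and $c_0$-sums of Banach spaces. The proof averages over linear contractions with complex parameters, which transfers the problem to a finite-dimensional domain.
\end{abstract}
\maketitle

\section{Introduction}

The first cluster value theorem is due to I.~J.~Schark \cite{S}. It identifies the limit values of a bounded holomorphic function on the unit disc, at a boundary point, with the values of its Gelfand transform on the fiber over that point. It preceded Carleson's corona theorem \cite{C}, of which it is a weak form. Gamelin \cite{G} proved it for every plane domain, by showing that a fiber depends only on the part of the domain near the base point. McDonald \cite{M} proved it for the Euclidean ball of $\C^n$.

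On the ball of an infinite-dimensional space, cluster values are taken in the weak-star topology of the bidual, and the question is nontrivial even at the origin. Aron, Carando, Gamelin, Lassalle and Maestre \cite{ACGLM} asked for which Banach spaces the theorem holds. For the algebra $A_u$ of uniformly continuous holomorphic functions, they proved it for Hilbert space, and at the origin for spaces with a shrinking $1$-unconditional basis. For the full algebra $\Hi$ they proved it for $c_0$, and the case of Hilbert space remained open.

Johnson and Ortega Castillo treated $\Hi$ on the ball of $C(K)$ for scattered $K$ \cite{JO1}, and showed that the problems for $\ell_1$ and $L_1(0,1)$ are equivalent \cite{JO2}. Choi, Jung and Maestre \cite{CJM} transferred the theorem for $c_0$ to domains of polydisc type. The work of Carando, Galicer, Muro and Sevilla-Peris \cite{CGMS} concerns $A_u$ and functions of bounded type; see Remark~\ref{rem:Au}. As far as we know, the theorem for $\Hi$ has not been available for any infinite-dimensional reflexive space. Here we prove it, at every point of the closed ball, for all Hilbert spaces and for $\ell_p$, $1<p<\infty$ (Theorem~\ref{thm:main}). Section~\ref{sec:sums} extends it to vector-valued sequence spaces such as $\ell_p(\ell_r)$, $\ell_p(c_0)$ and $c_0(\ell_p)$ (Theorem~\ref{thm:sums}).

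All Banach spaces below are complex. We denote by $B_X$ the \emph{open} unit ball of $X$, by $\D$ the open unit disc and by $\T$ the unit circle. If $W$ is a nonempty open subset of a Banach space, $\Hi(W)$ is the Banach algebra of bounded holomorphic functions on $W$ with the supremum norm. A character is a nonzero multiplicative linear functional, and it has norm one. Hence the restriction to $X^*$ of a character of $\Hi(B_X)$ belongs to $\overline B_{X^{**}}$. For $a\in\overline B_{X^{**}}$, the \emph{fiber} $M_a$ is the set of characters whose restriction is $a$. The \emph{cluster set} of $f\in\Hi(B_X)$ at $a$ is
\[
 \Cl(f,a)=\bigcap_U\overline{f(B_X\cap U)},
\]
where $U$ runs over the weak-star open neighbourhoods of $a$. The cluster value theorem is the assertion that
\begin{equation}\label{eq:CVT}
 \Cl(f,a)=\{\varphi(f):\varphi\in M_a\}
 \qquad\bigl(f\in\Hi(B_X),\ a\in\overline B_{X^{**}}\bigr).
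\end{equation}
The inclusion $\subseteq$ always holds, because every net of point evaluations has a subnet converging to a character.

Neither of the two methods of \cite{ACGLM} applies to $\Hi(B_{\ell_2})$. The argument for $A_u$ rests on the fact that, for a character $\varphi$ over the origin, $\varphi(f)$ does not change when finitely many variables of $f$ are set equal to zero. Aron showed that this fails in $\Hi(B_{\ell_2})$ \cite[Example~2.3]{JO1}: the function
\[
 f(x)=x_1\Bigl(1-\sum_{j\ge2}x_j^2\Bigr)^{-1/2}
\]
vanishes when $x_1=0$, and yet $\varphi(f)=1$ for some $\varphi\in M_0$. The argument for $c_0$ works in one coordinate at a time, with the others as holomorphic parameters, and for this the ball has to be a product.

We obtain a product structure by a device resembling one in Falc\'o's proof of the polynomial Lindenstrauss theorem \cite{F}. There a polynomial is averaged over the contractions $(1-t)I+t\Pi$, $0\le t\le1$, where $\Pi$ is a projection of rank one and norm one. These maps fix one summand of a direct decomposition and rescale the other. We rescale all the summands of a finite $\ell_p$-decomposition,
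\[
 (y_1,\ldots,y_m)\longmapsto(z_1^2y_1,\ldots,z_m^2y_m),
 \qquad |z_1|^{2p}+\cdots+|z_m|^{2p}<1,
\]
and keep the complex parameters $z_j$ as new independent variables. Averaging over these substitutions shows that every character lifts to the resulting product domain; see \eqref{eq:module}. On that domain the infinite-dimensional tail is only a parameter, and finite-dimensional methods become available. The successive perturbations of \cite{F} are not needed.

\section{The scalar sequence spaces}

We begin with the notion that lies behind \eqref{eq:CVT}. Let $W'\subseteq W$ be nonempty open subsets of a Banach space. A character $\Phi$ of $\Hi(W)$ \emph{localizes to} $W'$ if there is a character $\Psi$ of $\Hi(W')$ such that
\[
 \Psi(F|_{W'})=\Phi(F)\qquad(F\in\Hi(W)).
\]
In that case $\Phi$ also localizes to every open set between $W'$ and $W$, and to every set to which $\Psi$ localizes. Moreover,
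\begin{equation}\label{eq:closure}
 \Phi(F)\in\overline{F(W')}\qquad(F\in\Hi(W)).
\end{equation}
Indeed, if $\lambda\notin\overline{F(W')}$, then $F-\lambda$ is invertible in $\Hi(W')$, so $\Psi$ does not vanish on it.

Every Hilbert space is isometric to some $\ell_2(\Gamma)$, and is therefore covered by the next theorem.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, let $\Gamma$ be a nonempty set and let $X=\ell_p(\Gamma)$. Then the cluster value theorem \eqref{eq:CVT} holds for $\Hi(B_X)$. In fact, if $a\in\overline B_X$ and $U$ is a weakly open neighbourhood of $a$, then every $\varphi\in M_a$ localizes to $B_X\cap U$.
\end{theorem}

Five lemmas prepare the proof. Lemma~\ref{lem:average} lifts characters to a product, one of whose factors is a finite-dimensional ball $\Omega$. Lemma~\ref{lem:interior} deals with the interior points of $\Omega$, and Lemmas~\ref{lem:kernel} and~\ref{lem:boundary} with its boundary points. In both cases we construct bounded \emph{linear} operators. This is what permits arbitrary holomorphic parameters in Lemma~\ref{lem:local}.

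For $m\ge1$ and $2\le q<\infty$ put
\[
 \Omega=\Omega_{m,q}=\Bigl\{z\in\C^m:\sum_{j=1}^m|z_j|^q<1\Bigr\}.
\]
The letter $D$ will always denote a nonempty open subset of a Banach space, possibly of the space $\{0\}$.

Let $1\le p<\infty$, let $X=X_1\oplus_p\cdots\oplus_pX_m$ for some Banach spaces $X_j$, and set
\begin{equation}\label{eq:W}
 W=\Omega_{m,2p}\times B_{X_1}\times\cdots\times B_{X_m},
 \qquad S(z)y=(z_1^2y_1,\ldots,z_m^2y_m).
\end{equation}
The squares make the exponent $q=2p$ at least $2$, so that $\Omega$ has a $C^2$ boundary. If $(z,y)\in W$, then $\norm{S(z)y}^p\le\sum_j|z_j|^{2p}<1$. Hence
\[
 f^S(z,y,w)=f(S(z)y,w)
\]
defines a unital homomorphism $f\mapsto f^S$ from $\Hi(B_X\times D)$ to $\Hi(W\times D)$.

\begin{lemma}\label{lem:average}
There is a linear contraction $\Rop:\Hi(W\times D)\to\Hi(B_X\times D)$ such that
\begin{equation}\label{eq:module}
 \Rop1=1,\qquad \Rop(f^SG)=f\,\Rop G
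\end{equation}
for all $f\in\Hi(B_X\times D)$ and $G\in\Hi(W\times D)$. Consequently, for every character $\varphi$ of $\Hi(B_X\times D)$ there is a character $\Phi$ of $\Hi(W\times D)$ with $\Phi(f^S)=\varphi(f)$ for all $f$.
\end{lemma}

\begin{proof}
For $x\in B_X$ let
\[
 A_x=\Bigl\{r\in\R^m: r_j>\norm{x_j}^{1/2}\text{ for all }j,\ \sum_jr_j^{2p}<1\Bigr\}.
\]
This set is open and convex, and it is nonempty because $\sum_j\norm{x_j}^p<1$. If $(|z_1|,\ldots,|z_m|)\in A_x$, then $S(z)$ is invertible and $(z,S(z)^{-1}x)\in W$. Choose $r\in A_x$ and define
\begin{equation}\label{eq:R}
 \Rop G(x,w)=\int_{\T^m}G\bigl(r\omega,S(r\omega)^{-1}x,w\bigr)\,d\omega,
\end{equation}
where $r\omega=(r_1\omega_1,\ldots,r_m\omega_m)$ and $d\omega$ is the normalized Haar measure.

The function $z\mapsto G(z,S(z)^{-1}x,w)$ is holomorphic on the connected Reinhardt domain $\{z:(|z_j|)_j\in A_x\}$, and \eqref{eq:R} is the constant term of its Laurent series. Thus $\Rop G(x,w)$ does not depend on $r$. A given $r\in A_x$ belongs to $A_{x'}$ for all $x'$ near $x$. So $\Rop G$ is locally an average of uniformly bounded holomorphic functions, and it is holomorphic. Clearly $\Rop$ is linear, $\norm{\Rop G}\le\norm G$ and $\Rop1=1$. The second identity in \eqref{eq:module} holds because $f^S(z,S(z)^{-1}x,w)=f(x,w)$.

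Now let $\varphi$ be a character. If $\sum_kf_k^SG_k=1$ for finitely many $f_k\in\ker\varphi$ and $G_k\in\Hi(W\times D)$, then \eqref{eq:module} gives $\sum_kf_k\Rop G_k=1$, which is impossible. Hence the functions $f^S$ with $f\in\ker\varphi$ generate a proper ideal, and some character $\Phi$ vanishes on all of them. Applying this to $f-\varphi(f)$ we get $\Phi(f^S)=\varphi(f)$.
\end{proof}

The last step is the classical use of an averaging operator to lift maximal ideals, familiar from invariant theory and from Cole's counterexample to the corona theorem on Riemann surfaces; see \cite{G2}.

In the next three lemmas we work in $\Omega=\Omega_{m,q}$, and $\C^m$ carries the $\ell_q$-norm. The positive constants $c$ and $C$ may change from line to line. They may depend on $m$, $q$, and on the point $b$ and the neighbourhood $U$ in the statements, but on nothing else. We write
\[
 t^*=\bar t\,|t|^{q-2}\quad(t\in\C),\qquad
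 \zeta^*=(\zeta_1^*,\ldots,\zeta_m^*),\qquad
 \langle z,\zeta^*\rangle=\sum_{j=1}^mz_j\zeta_j^*.
\]
Then $\langle\zeta,\zeta^*\rangle=\norm\zeta^q$ and, by H\"older's inequality, $|\langle z,\zeta^*\rangle|\le\norm z\,\norm\zeta^{q-1}$.

The first of these lemmas is Leibenzon's solution of Gleason's problem; see \cite[\S6.6]{R}. We include its short proof.

\begin{lemma}\label{lem:interior}
Let $b\in\Omega$. There are bounded linear operators $L_1,\ldots,L_m$ on $\Hi(\Omega)$ such that
\begin{equation}\label{eq:gleason}
 F(z)=F(b)+\sum_{j=1}^m(z_j-b_j)L_jF(z)\qquad(F\in\Hi(\Omega),\ z\in\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The holomorphic functions $L_jF(z)=\int_0^1\partial_jF(b+t(z-b))\,dt$ satisfy \eqref{eq:gleason}, so we only have to bound them when $\norm F\le1$. Put $\kappa=1-\norm b$. Given $z\in\Omega$, choose $\xi\in\partial\Omega$ and $\sigma\in[0,1)$ with $z=y_\sigma$, where $y_s=(1-s)b+s\xi$. Note that $\norm{y_s}\le1-\kappa(1-s)$. If $\sigma<1/2$, the Cauchy estimates give $|L_jF(z)|\le C$. Assume from now on that $\sigma\ge1/2$.

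Let $\norm\tau\le1$ and $\langle\tau,\xi^*\rangle=0$. The function $\norm\cdot^q$ is of class $C^2$, and its differential at $\xi$ is $q\Rea\langle\cdot,\xi^*\rangle$. Hence $\norm{\xi+\lambda\tau}\le1+C|\lambda|^2$ for $|\lambda|\le1$. For $1/2\le s<1$ and $|\lambda|\le1/2$ it follows that
\[
 \norm{y_s+\lambda\tau}\le(1-s)\norm b+s\norm{\xi+\lambda\tau/s}
 \le1-\kappa(1-s)+C|\lambda|^2 .
\]
So $y_s+\lambda\tau\in\Omega$ whenever $|\lambda|<c\sqrt{1-s}$. The same is true for $s<1/2$, since then $\norm{y_s}\le1-\kappa/2$. The Cauchy estimates now give $|F'(y_s)\tau|\le C(1-s)^{-1/2}$. Therefore
\[
 \Bigl|\int_0^1F'(y_{t\sigma})\tau\,dt\Bigr|\le C,
 \qquad\text{while}\qquad
 \Bigl|\int_0^1F'(y_{t\sigma})(\xi-b)\,dt\Bigr|=\frac{|F(z)-F(b)|}\sigma\le4 .
\]
Since $|\langle\xi-b,\xi^*\rangle|\ge\kappa$, the $j$-th unit vector can be written as $\alpha(\xi-b)+\tau'$ with $|\alpha|\le1/\kappa$, $\langle\tau',\xi^*\rangle=0$ and $\norm{\tau'}\le1+2/\kappa$. Hence $|L_jF(z)|\le C$.
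\end{proof}

At the boundary we use a weighted Cauchy--Fantappi\`e kernel, of the kind studied by Berndtsson and Andersson \cite{BA}. In general $\Omega$ is neither $C^\infty$-smooth nor strictly pseudoconvex, so we verify directly the properties that we need. Let $\nu$ be the probability measure on $\Omega$ whose density is a constant multiple of $\prod_j|\zeta_j|^{q-2}$, and put
\[
 \Delta(z,\zeta)=1-\langle z,\zeta^*\rangle,
 \qquad K(z,\zeta)=\Delta(z,\zeta)^{-m-1}.
\]

\begin{lemma}\label{lem:kernel}
For every holomorphic $g\in L^1(\nu)$ we have
\begin{equation}\label{eq:reproduce}
 g(z)=\int_\Omega K(z,\zeta)g(\zeta)\,d\nu(\zeta)\qquad(z\in\Omega).
\end{equation}
Moreover,
\begin{align}
 |\Delta(z,\zeta)|&\ge c\norm{z-\zeta}^q&&(z,\zeta\in\overline\Omega),\label{eq:lower}\\
 \int_\Omega\norm{z-\zeta}\,|K(z,\zeta)|\,d\nu(\zeta)&\le C&&(z\in\Omega).\label{eq:integral}
\end{align}
\end{lemma}

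\begin{proof}
Under $\nu$, the vector $s=(|\zeta_j|^q)_j$ is uniformly distributed on the simplex $\{s_j>0,\ \sum_js_j<1\}$. The arguments of the $\zeta_j$ are uniformly distributed and independent of each other and of $s$. Let $\sum_\alpha g_\alpha\zeta^\alpha$ be the Taylor series of $g$, which converges locally uniformly on $\Omega$. Integrating first in the arguments and then using Dirichlet's integral, we obtain
\[
 \int_\Omega g(\zeta)(\zeta^*)^\alpha\,d\nu=g_\alpha\int_\Omega s^\alpha\,d\nu
 =g_\alpha\frac{m!\,\alpha!}{(m+|\alpha|)!}.
\]
For fixed $z\in\Omega$, the series
\[
 K(z,\zeta)=\sum_{k=0}^\infty\sum_{|\alpha|=k}\frac{(m+k)!}{m!\,\alpha!}z^\alpha(\zeta^*)^\alpha
\]
converges uniformly in $\zeta\in\Omega$. Termwise integration proves \eqref{eq:reproduce}.

Next put $\Theta(t)=t|t|^{q/2-1}$. We claim that, for all $t,v\in\C$,
\begin{equation}\label{eq:scalar}
 \frac{|t|^q}q+\frac{(q-1)|v|^q}q-\Rea(tv^*)\ge c|\Theta(t)-\Theta(v)|^2\ge c^2|t-v|^q .
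\end{equation}
This is clear when $v=0$. Otherwise we may take $v=1$, by homogeneity and rotation invariance. The three expressions are then continuous in $t$ and comparable to $|t|^q$ at infinity. They are positive for $t\ne1$, the first one by Young's inequality. At $t=1$ the first one vanishes together with its gradient, and its real Hessian is $\operatorname{diag}(q-1,1)$. Also, $\Theta$ is a local diffeomorphism at $1$. So the first two expressions are comparable to $|t-1|^2$ near $1$, and \eqref{eq:scalar} follows because $q\ge2$.

If $z,\zeta\in\overline\Omega$, then $1\ge\norm z^q/q+(q-1)\norm\zeta^q/q$. Summing \eqref{eq:scalar} over the coordinates gives
\begin{equation}\label{eq:Theta}
 \Rea\Delta(z,\zeta)\ge c\sum_{j=1}^m|\Theta(z_j)-\Theta(\zeta_j)|^2\ge c^2\norm{z-\zeta}^q,
\end{equation}
which contains \eqref{eq:lower}.

For \eqref{eq:integral}, fix $z\in\Omega$ and let $E_\delta=\{\zeta\in\Omega:|\Delta(z,\zeta)|\le\delta\}$. We show that
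\begin{equation}\label{eq:volume}
 \nu(E_\delta)\le C\delta^{m+1}.
\end{equation}
We may assume that $E_\delta\ne\emptyset$ and that $\delta\le1/2$ is small in terms of $m$ and $q$. Then $|z_k|\ge1/(2m)$ for some $k$, and \eqref{eq:lower} gives $|\zeta_k|\ge1/(4m)$ on $E_\delta$.

For $j\ne k$, \eqref{eq:Theta} confines $\Theta(\zeta_j)$ to a disc of radius $C\sqrt\delta$. The real Jacobian of $\Theta$ is $\frac q2|t|^{q-2}$. So $\zeta_j$ lies in a set of measure at most $C\delta$ for the measure $|t|^{q-2}\,dA(t)$, where $A$ is area. Once these $m-1$ coordinates are fixed, the definition of $E_\delta$ confines $\zeta_k^*$ to a disc of radius $2m\delta$. The map $t\mapsto t^*$ is bi-Lipschitz on the annulus $1/(4m)\le|t|\le1$, so $\zeta_k$ lies in a set of measure at most $C\delta^2$. Fubini's theorem now gives \eqref{eq:volume}.

Finally, $0<|\Delta(z,\cdot)|\le2$ on $\Omega$. By \eqref{eq:lower} and \eqref{eq:volume}, the integral in \eqref{eq:integral} is at most
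\[
 C\int_\Omega|\Delta|^{1/q-m-1}\,d\nu
 \le C\sum_{i=0}^\infty2^{i(m+1-1/q)}\nu(E_{2^{1-i}})
 \le C\sum_{i=0}^\infty2^{-i/q}.\qedhere
\]
\end{proof}

The next lemma replaces a function defined near a boundary point by a global one with the same behaviour at that point. It plays the role that Vitushkin's localization operator plays in \cite{G}. We shall use H\"ormander's theorem \cite[Theorem~4.4.2]{H} in the following form. If $\Omega'\subseteq\C^m$ is a bounded convex domain and $\beta$ is a $\bar\partial$-closed $(0,1)$-form with coefficients in $L^2(\Omega')$, then $\bar\partial u=\beta$ has a solution with $\norm u_2\le C(\Omega')\norm\beta_2$. The solution of least norm is the one orthogonal to the holomorphic functions, and so it depends linearly on $\beta$.

\begin{lemma}\label{lem:boundary}
Let $b\in\partial\Omega$ and let $U$ be an open neighbourhood of $b$. There is a bounded linear operator $T:\Hi(\Omega\cap U)\to\Hi(\Omega)$ such that
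\begin{equation}\label{eq:T}
 |Th(z)-h(z)|\le C\norm h\,\norm{z-b}\qquad(h\in\Hi(\Omega\cap U),\ z\in\Omega\cap U).
\end{equation}
\end{lemma}

\begin{proof}
Write $N_r=\{z\in\C^m:\norm{z-b}<r\}$. Choose $r>0$ with $N_{2r}\subseteq U$, and a smooth function $\chi$ with compact support in $N_{2r}$ which equals $1$ on $N_r$.

We first enlarge $\Omega$ near $b$. For some $\eta\in(0,r/5)$, the bounded convex domain $\Omega'=\conv(\Omega\cup N_{5\eta})$ satisfies
\begin{equation}\label{eq:bump}
 \Omega'\subseteq\Omega\cup N_r .
\end{equation}
Otherwise there would be points $z_k\notin\Omega\cup N_r$ on segments $[x_k,y_k]$ with $x_k\in\Omega$ and $y_k\to b$. The point $z_k$ lies between $x_k$ and $(z_k+y_k)/2$, so the latter is not in $\Omega$. A limit point $z$ of $(z_k)$ would then satisfy $\norm z\le1$, $z\ne b$ and $\norm{(z+b)/2}\ge1$. This contradicts the strict convexity of the norm.

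Let $h\in\Hi(\Omega\cap U)$. Every step below is linear in $h$, and we state the estimates for $\norm h\le1$. Extend $\chi h$ by zero to a smooth function on $\Omega$. Put $\beta=\bar\partial(\chi h)=h\,\bar\partial\chi$ on $\Omega$, and $\beta=0$ on $\Omega'\cap N_r$. The two definitions agree on $\Omega\cap N_r$. By \eqref{eq:bump} they define a smooth $\bar\partial$-closed form on $\Omega'$, with coefficients bounded by $C$.

Let $u$ be the solution of $\bar\partial u=\beta$ of least norm in $L^2(\Omega')$. It is holomorphic on $N_{5\eta}$ and $\norm u_2\le C$. Hence $u$ and its first derivatives are bounded by $C$ on $N_{4\eta}$. The function $g=\chi h-u+u(b)$ is holomorphic on $\Omega$. Since $\nu$ has bounded density,
\begin{equation}\label{eq:g}
 \norm g_{L^1(\nu)}\le C,
 \qquad |g(z)-h(z)|\le C\norm{z-b}\quad(z\in\Omega\cap N_{4\eta}).
\end{equation}
In particular $|g|\le C$ on $\Omega\cap N_{4\eta}$.

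Away from $b$ the function $g$ may be unbounded, so we cut it off a second time. Let $\psi:\C^m\to[0,1]$ be a Lipschitz function equal to $1$ on $N_\eta$ and to $0$ outside $N_{2\eta}$. Define a holomorphic function on $\Omega$ by
\[
 G(z)=\int_\Omega K(z,\zeta)\psi(\zeta)g(\zeta)\,d\nu(\zeta).
\]
If $z\in\Omega\setminus N_{3\eta}$, then $|K(z,\zeta)|\le C$ wherever $\psi(\zeta)\ne0$, by \eqref{eq:lower}. So $|G(z)|\le C$. If $z\in\Omega\cap N_{3\eta}$, we use \eqref{eq:reproduce} to write
\begin{equation}\label{eq:commutator}
 G(z)-\psi(z)g(z)=\int_\Omega K(z,\zeta)\bigl(\psi(\zeta)-\psi(z)\bigr)g(\zeta)\,d\nu(\zeta).
\end{equation}
The integral over $\Omega\cap N_{4\eta}$ is bounded by \eqref{eq:integral}, because $|g|\le C$ there and $\psi$ is Lipschitz. On the rest of $\Omega$ we have $\norm{z-\zeta}\ge\eta$, so the kernel is bounded and the first estimate in \eqref{eq:g} applies. Thus $|G|\le C$ on all of $\Omega$.

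For $z\in\overline\Omega\cap N_{\eta/2}$ put
\[
 R(z)=\int_{\Omega\setminus N_\eta}K(z,\zeta)\bigl(\psi(\zeta)-1\bigr)g(\zeta)\,d\nu(\zeta).
\]
In this integral $|\Delta(z,\zeta)|\ge c$ and $|\Delta(b,\zeta)|\ge c$, while $|\Delta(z,\zeta)-\Delta(b,\zeta)|\le\norm{z-b}$. Hence $|R(b)|\le C$ and $|R(z)-R(b)|\le C\norm{z-b}$. By \eqref{eq:commutator}, $G-g=R$ on $\Omega\cap N_{\eta/2}$.

Define $Th=G-R(b)$. Then $T$ is linear and bounded, and
\[
 Th-h=(g-h)+(R-R(b))\qquad\text{on }\Omega\cap N_{\eta/2}.
\]
Together with \eqref{eq:g}, this proves \eqref{eq:T} on $\Omega\cap N_{\eta/2}$. At the other points of $\Omega\cap U$, \eqref{eq:T} follows from the boundedness of $T$.
\end{proof}

Linearity lets us add parameters. Let $O\subseteq\C^m$ be open, let $L:\Hi(O)\to\Hi(\Omega)$ be a bounded linear operator, and let $H\in\Hi(O\times D)$. The Cauchy estimates in the variable $w\in D$ are uniform in $z\in O$, so $w\mapsto H(\cdot,w)$ is a bounded holomorphic map from $D$ into $\Hi(O)$. Composing it with $L$, we see that
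\begin{equation}\label{eq:parameters}
 LH(z,w):=L\bigl(H(\cdot,w)\bigr)(z)
\end{equation}
defines an element of $\Hi(\Omega\times D)$.

\begin{lemma}\label{lem:local}
Let $\Phi$ be a character of $\Hi(\Omega\times D)$, and let $b=(\Phi(z_1),\ldots,\Phi(z_m))$. Then $\Phi$ localizes to $(\Omega\cap U)\times D$ for every open neighbourhood $U$ of $b$.
\end{lemma}

\begin{proof}
Since $\norm\Phi=1$, we have $b\in\overline\Omega$. Suppose first that $b\in\Omega$. For $H\in\Hi((\Omega\cap U)\times D)$, regard $H(b,\cdot)$ as a function on $\Omega\times D$ which does not depend on $z$, and put $\Psi(H)=\Phi(H(b,\cdot))$. This defines a character. If $F\in\Hi(\Omega\times D)$, then \eqref{eq:gleason} and \eqref{eq:parameters} show that $F-F(b,\cdot)$ lies in the ideal generated by the functions $z_j-b_j$. As $\Phi$ vanishes on this ideal, $\Psi$ takes the value $\Phi(F)$ on the restriction of $F$.

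Suppose now that $b\in\partial\Omega$. Let $I$ be the set of those $F\in\Hi(\Omega\times D)$ for which $\sup_{w\in D}|F(z,w)|\to0$ as $z\to b$. The affine function $e(z)=(1+\langle z,b^*\rangle)/2$ satisfies $\Phi(e)=e(b)=1$. By strict convexity, $|e|<1$ on $\overline\Omega\setminus\{b\}$. For $F\in I$ we therefore have $\norm{e^kF}\to0$ and $\Phi(F)=\Phi(e^kF)$. Thus $\Phi$ vanishes on $I$.

Take $T$ from Lemma~\ref{lem:boundary}, let it act as in \eqref{eq:parameters}, and define a linear functional on $\Hi((\Omega\cap U)\times D)$ by $\Psi(H)=\Phi(TH)$. By \eqref{eq:T}, the functions
\[
 T(H_1H_2)-(TH_1)(TH_2)
 \qquad\text{and}\qquad
 T\bigl(F|_{(\Omega\cap U)\times D}\bigr)-F
\]
belong to $I$ for all $H_1,H_2\in\Hi((\Omega\cap U)\times D)$ and $F\in\Hi(\Omega\times D)$. So $\Psi$ is multiplicative and takes the value $\Phi(F)$ on the restriction of $F$. In particular $\Psi(1)=1$.
\end{proof}

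The case $m=1$ of this lemma is a statement about the disc. We use it together with the general case.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi\in M_a$ and let $U$ be a weakly open neighbourhood of $a$. The finitely supported functionals are dense in $X^*$. Hence there are distinct $\gamma_1,\ldots,\gamma_n\in\Gamma$ and $\eps>0$ such that
\[
 V:=\{x\in B_X:|x(\gamma_j)-a(\gamma_j)|<\eps\text{ for }1\le j\le n\}\subseteq B_X\cap U .
\]
Put $m=n+1$ and $Y=\ell_p(\Gamma\setminus\{\gamma_1,\ldots,\gamma_n\})$, so that $X=\C\oplus_p\cdots\oplus_p\C\oplus_pY$. The domain in \eqref{eq:W} is now
\[
 W=\Omega\times\D^n\times B_Y,\qquad\Omega=\Omega_{m,2p}.
\]
Lemma~\ref{lem:average} provides a character $\Phi$ of $\Hi(W)$ with $\Phi(f^S)=\varphi(f)$. Let $b_j=\Phi(z_j)$ for $j\le m$ and $v_j=\Phi(y_j)$ for $j\le n$. If $f(x)=x(\gamma_j)$, then $f^S=z_j^2y_j$. Therefore
\[
 a(\gamma_j)=b_j^2v_j\qquad(1\le j\le n).
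\]

Choose open neighbourhoods $U_0$ of $b$ in $\C^m$ and $U_j$ of $v_j$ in $\C$ such that $|z_j^2y_j-b_j^2v_j|<\eps$ whenever $z\in U_0$, $y_j\in U_j$ and $1\le j\le n$. Then $S(z)y\in V$ for every $(z,y)$ in
\[
 W'=(\Omega\cap U_0)\times(\D\cap U_1)\times\cdots\times(\D\cap U_n)\times B_Y .
\]
Apply Lemma~\ref{lem:local} to the factor $\Omega$, and then to each of the $n$ discs in turn. At each step the parameter set $D$ is the product of all the other factors, including those already reduced. The values $b_j$ and $v_j$ are unchanged by these steps. We arrive at a character $\Psi$ of $\Hi(W')$ with $\Psi(G|_{W'})=\Phi(G)$ for all $G\in\Hi(W)$.

For $h\in\Hi(B_X\cap U)$, the formula $h^S(z,y)=h(S(z)y)$ defines an element of $\Hi(W')$. So $h\mapsto\Psi(h^S)$ is a character of $\Hi(B_X\cap U)$. On the restriction of a function $f\in\Hi(B_X)$ it takes the value $\Phi(f^S)=\varphi(f)$. Hence $\varphi$ localizes to $B_X\cap U$.

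By \eqref{eq:closure}, $\varphi(f)\in\overline{f(B_X\cap U)}$ for every $f\in\Hi(B_X)$. Since $U$ was arbitrary, $\varphi(f)\in\Cl(f,a)$, and \eqref{eq:CVT} follows.
\end{proof}

The theorem also gives the corresponding statement for uniformly continuous functions.

\begin{remark}\label{rem:Au}
If $f\in\Hi(B_X)$, then $f_k(x)=f((1-1/k)x)$ belongs to $A_u(B_X)$. Given a character $\varphi$ of $A_u(B_X)$, the limit of $\varphi(f_k)$ along a free ultrafilter defines a character of $\Hi(B_X)$ which extends $\varphi$. Thus \eqref{eq:CVT} implies the cluster value theorem for $A_u(B_X)$.

The latter is stated in \cite[Theorem~1.1]{CGMS} for every $X$ whose dual has the bounded approximation property. We have not used that statement, because its proof in the arXiv version appears to have a gap. The implication ii)$\Rightarrow$iii) of Lemma~2.2 there checks on one bounded set a hypothesis that is required on all of them. The resulting Theorem~2.1, stated for arbitrary bounded sets $A$, fails for $X=\C$, $A=\T$ and $z=0$.
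\end{remark}

\section{Vector-valued sequence spaces}\label{sec:sums}

Let $X$ be a Banach space. As before, a character $\Phi$ of $\Hi(B_X\times D)$ determines a point $\Phi|_{X^*}\in\overline B_{X^{**}}$. We say that $X$ has the \emph{localization property} if, for every $D$, every such $\Phi$ localizes to $(B_X\cap U)\times D$ for each weak-star open neighbourhood $U$ of $\Phi|_{X^*}$. By Lemma~\ref{lem:local}, $\C$ has this property.

\begin{theorem}\label{thm:sums}
Let $(X_\gamma)_{\gamma\in\Gamma}$ be a family of Banach spaces with the localization property. Let $X$ be their $\ell_p$-sum for some $1<p<\infty$, or their $c_0$-sum, or, if $\Gamma$ is finite, their $\ell_1$-sum. Then $X$ has the localization property. In particular, the cluster value theorem \eqref{eq:CVT} holds for $\Hi(B_X)$.
\end{theorem}

With $X_\gamma=\C$ we recover Theorem~\ref{thm:main} and the theorem for $c_0$ \cite[Theorem~5.1]{ACGLM}. The statement can be iterated. For $1<p,r<\infty$ it gives \eqref{eq:CVT} for the spaces
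\[
 \ell_p(\ell_r),\quad \ell_p(c_0),\quad c_0(\ell_p),\quad \ell_p\oplus_1\ell_r,\quad
 \Bigl(\bigoplus_n\ell_1^n\Bigr)_{\ell_p},\quad \Bigl(\bigoplus_n\ell_\infty^n\Bigr)_{\ell_p}.
\]

The proof would not work if we assumed only \eqref{eq:CVT} for the summands. A function which is bounded below on a product of neighbourhoods need not be bounded below when just one factor has been reduced. Localization concerns the character and not the function, so it can be carried out one factor at a time.

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Let $\varphi$ be a character of $\Hi(B_X\times D)$, let $a=\varphi|_{X^*}$, and let $U$ be a weak-star open neighbourhood of $a$. In all three cases, the functionals depending on finitely many summands are dense in $X^*$. Hence there are finitely many summands $X_1,\ldots,X_n$, functionals
\[
 x_k^*(x)=\sum_{j=1}^nx_{kj}^*(x_j)\qquad(1\le k\le N,\ x_{kj}^*\in X_j^*)
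\]
and $\eps>0$ such that
\[
 V:=\{x\in B_X:|x_k^*(x)-a(x_k^*)|<\eps\text{ for }1\le k\le N\}\subseteq B_X\cap U .
\]
It suffices to show that $\varphi$ localizes to $V\times D$. Let $Y$ be the sum of the remaining summands, possibly $\{0\}$.

Suppose that $X$ is an $\ell_p$-sum with $1\le p<\infty$. Apply Lemma~\ref{lem:average} to $X=X_1\oplus_p\cdots\oplus_pX_n\oplus_pY$, and let $\Phi$ be the resulting character of $\Hi(W\times D)$. Put $b_j=\Phi(z_j)$ for $j\le n+1$, and $v_j=\Phi|_{X_j^*}\in X_j^{**}$ for $j\le n$. Since $\Phi$ is multiplicative,
\[
 a(x_k^*)=\Phi\bigl((x_k^*)^S\bigr)=\sum_{j=1}^nb_j^2\,v_j(x_{kj}^*)\qquad(1\le k\le N).
\]
So there are an open neighbourhood $U_0$ of $b$ and weak-star open neighbourhoods $U_j$ of $v_j$ such that $S(z)y\in V$ for every $(z,y)$ in
\[
 W'=(\Omega_{n+1,2p}\cap U_0)\times(B_{X_1}\cap U_1)\times\cdots\times(B_{X_n}\cap U_n)\times B_Y .
\]
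Use Lemma~\ref{lem:local} in the first factor, and then the localization property of $X_1,\ldots,X_n$ in turn. At each step the other factors and $D$ serve as parameters. This gives a character $\Psi$ of $\Hi(W'\times D)$ which agrees with $\Phi$ on restrictions. Then $h\mapsto\Psi(h^S)$ is a character of $\Hi(V\times D)$ which agrees with $\varphi$ on restrictions, as required.

If $X$ is a $c_0$-sum, no lifting is needed, because $B_X=B_{X_1}\times\cdots\times B_{X_n}\times B_Y$. With $v_j=\varphi|_{X_j^*}$ we have $a(x_k^*)=\sum_jv_j(x_{kj}^*)$. Hence $V$ contains a set $V'=\prod_{j\le n}(B_{X_j}\cap U_j)\times B_Y$, where each $U_j$ is a weak-star open neighbourhood of $v_j$. Reducing the first $n$ factors in turn shows that $\varphi$ localizes to $V'\times D$, and hence to $V\times D$.

The last assertion follows from \eqref{eq:closure}, with $D$ a single point.
\end{proof}

On the balls of these spaces the corona problem is therefore a local question, as it is for plane domains \cite{G}.

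\begin{corollary}\label{cor:bezout}
Let $X$ have the localization property and let $f_1,\ldots,f_n\in\Hi(B_X)$. Suppose that every $a\in\overline B_{X^{**}}$ has a weak-star open neighbourhood $U$ such that the equation $\sum_jf_jg_j=1$ has a solution in $\Hi(B_X\cap U)$. Then it has a solution in $\Hi(B_X)$.

The hypothesis is satisfied if $\inf_{B_X}\sum_j|f_j|>0$ and $f_1,\ldots,f_{n-1}$ are uniform limits on $B_X$ of polynomials in elements of $X^*$.
\end{corollary}

\begin{proof}
If there is no global solution, some character $\varphi$ vanishes on all the $f_j$. It localizes to $B_X\cap U$, where $U$ is the neighbourhood given for $a=\varphi|_{X^*}$. Applying the localized character to the local solution gives $0=1$.

In the second situation, each of $f_1,\ldots,f_{n-1}$ has a limit as $x\to a$ in the weak-star topology. If one of these limits is nonzero, the corresponding function is invertible in $\Hi(B_X\cap U)$ for some $U$. If all of them are zero, the same is true of $f_n$.
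\end{proof}

For $X=\ell_1$, the proof of Theorem~\ref{thm:main} still gives \eqref{eq:CVT} at every $a\in\ell_1$ with $\norm a=1$, because coordinatewise convergence in $B_X$ to such a point implies norm convergence. At the other points of $\overline B_{\ell_1^{**}}$ our argument gives no conclusion, since the finitely supported functionals are not dense in $\ell_1^*$. Nor does it cover $L_p(0,1)$ for $p\ne2$.

\end{document}
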